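\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\title{Doubly Special Relativity in Position Space Starting from the
Lorentz Algebra Alone.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We study all smooth deformations of the Lorentz transformations in position
space which leave rotations unchanged, without assuming the usual form
$U^{-1}\Lambda U$. We find a necessary and sufficient condition for the map $U$
to exist near a given event. It always holds at a fixed event, in contrast with
$2+1$ dimensions. Globally, every nontrivial Lorentz action with a fixed event on
an orientable four-manifold contains a copy of the whole Minkowski space, bounded
by light-like orbits only. In the Fock-Lorentz and conformal models, the part of
the second scale which survives all changes of variables is an invariant sphere.
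We classify the attracting spheres by polynomial normal forms and show that they
carry two invariant exponents. We construct a continuum of inequivalent
realizations which are analytic on all of $\mathbb R^4$ for all rapidities, have
an invariant scale, and admit no global $U$. If a realization preserves any
smooth field of light cones, even with a varying speed of light, it is locally
the conformal realization of Deriglazov. That realization admits a one-parameter
family of homogeneous intervals, all with additive momenta. Exactly one of them
keeps space translations undeformed, and for it the second scale is observable.
\end{abstract}

\section{Introduction.}

In doubly special relativity (DSR) inertial observers are related by the Lorentz
group, but the group acts nonlinearly and leaves invariant a second scale besides
the speed of light \cite{AC,MS}. Models are usually built from the ansatz
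$\Lambda_U=U^{-1}\Lambda U$, where $\Lambda$ is a linear Lorentz transformation
and $U$ is a nonlinear map. Wherever $U$ is regular, such a realization is the
ordinary one in other variables. One would therefore like to know whether the
ansatz is exhaustive, what part of the second scale survives every change of
variables, and which realizations are compatible with an invariant law of light
propagation. Let us recall what is known.

The oldest example in position space is the Fock-Lorentz realization \cite{FL},
in which the speed of light depends on position. Further examples were obtained
from the ansatz in \cite{KMM,Alo}. Transformations of $x^\mu$ which depend on the
momentum have also been studied \cite{KMM,Hos}; we do not treat them here.

Deriglazov \cite{D} took a special conformal transformation for $U$, so that the
speed of light is constant (see also \cite{D2,Lei}). He showed that one such
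deformation preserves rotations, and found for it a flat invariant interval and
an additive conserved momentum. The uniqueness in \cite{D} refers to the choice
of the four parameters of the special conformal transformation.

In momentum space, Kowalski-Glikman and Nowak \cite{KGN} reduced the general
boost to three functions obeying one constraint. By counting functions they
concluded that every solution comes from some $U$. The existence of $U$ has since
been regarded as automatic for a faithful realization \cite{LSV}; see also
\cite{LN,JV}.

Mathematically, the existence of $U$ is a linearization problem. Near a fixed
point it is solvable for analytic actions of semisimple groups \cite{GS} and for
conformal actions of simple groups (see \cite{Pec}). For smooth actions it is not
solvable in general: Cairns and Ghys \cite{CG} gave a counterexample for the
Lorentz group in $2+1$ dimensions. Global classifications are known for
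$SL(n,\mathbb R)$ in dimension $n$ \cite{FM} and for $SO_0(p,q)$ in dimension
$p+q-1$ \cite{Uch,Len}, which is one less than we need.

In this work we answer the three questions, starting from the commutation
relations only. In Section 2 we find exactly where $U$ exists. In Section 3 we
extend it to a chart on the whole Minkowski space and identify the boundary of
the chart. In Section 4 we obtain the invariants of the second scale and
construct nonsingular realizations without a global $U$. So the conclusion of
\cite{KGN,LSV} holds near a fixed event but fails in general. In Section 5 we
prove that the realization of \cite{D} is locally the only one which preserves
light cones of any Lorentzian metric. Section 6 is devoted to particle
kinematics. Sections 2--4 apply equally to momentum space.

\section{General form of the deformed boosts and existence of the map $U$.}

We write $t=x^0$, $s=r^2=x_ix_i$ and $x^2=s-t^2$. Smooth means $C^\infty$. A
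\emph{realization} is a set of smooth vector fields $J_i,K_i$ on a connected,
rotation invariant domain of $\mathbb R^4$, with
$J_i=\epsilon_{ijk}x_j\partial_k$ and
\begin{equation}\label{alg}
[J_i,J_j]=-\epsilon_{ijk}J_k,\qquad [J_i,K_j]=-\epsilon_{ijk}K_k,\qquad
[K_i,K_j]=\epsilon_{ijk}J_k .
\end{equation}
The linear realization is $K_i=L_i\equiv x_i\partial_t+t\partial_i$. Two
realizations are \emph{equivalent} if a diffeomorphism carries the generators of
one into those of the other. A map $U$ is an equivalence with the linear
realization on an open subset of Minkowski space.

The second relation in (\ref{alg}) says that $K_i$ is a vector, so
\begin{equation}\label{K}
K_i=N_i+DJ_i,\qquad N_i=A\,x_i\partial_t+B\,\partial_i+C\,x_ix_j\partial_j ,
\end{equation}
where $A,B,C,D$ depend on $t$ and $s$. They are smooth up to the axis $s=0$,
since a smooth even function of $r$ is a smooth function of $r^2$ \cite{Wh}. When
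solving differential equations near the axis we extend them smoothly to $s<0$.
On functions $f(t,s)$ the boosts act through one vector field of the
$(t,s)$-plane:
\begin{equation}\label{W}
K_if=x_i\,Wf,\qquad W=A\,\partial_t+2(B+sC)\,\partial_s .
\end{equation}
Acting on the coordinates one finds
$[N_i,N_j]=(WB-BC)\epsilon_{ijk}J_k$, and hence
\[
[K_i,K_j]=\epsilon_{ijk}\Big\{(WB-BC-D^2)J_k
+(WD)(x_kx_l\partial_l-s\partial_k)-2DN_k\Big\}.
\]
The last two terms are odd under $x_i\to-x_i$, while $J_k$ is even, so their sum
must vanish. This gives $DA=0$, $WD=2DC$ and $sWD=-2DB$, whence $D(B+sC)=0$. On
an open set with $D\ne0$ we would have $W=0$, then $B=C=0$, and finally $-D^2=1$.
Therefore $D=0$, and (\ref{alg}) reduces to the constraint of \cite{KGN},
\begin{equation}\label{con}
WB=1+BC .
\end{equation}

Let us look for variables $X=U(x)$ which transform linearly. We first show what
form they must have off the axis. The function $X^0$ is annihilated by the $J_i$.
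The generator of rotations about $\vec x$ vanishes at $x$, hence also at $U(x)$,
so $\vec X$ is parallel to $\vec x$. Thus $X^0=X^0(t,s)$ and
$X^i=\varphi(t,s)x_i$. Now
\[
K_iX^j=\delta_{ij}B\varphi+x_ix_j(W\varphi+C\varphi),
\]
and the condition $K_iX^j=\delta_{ij}X^0$ is equivalent to
\begin{equation}\label{U}
X^0=B\varphi,\qquad X^i=\varphi\,x_i,\qquad W\varphi+C\varphi=0 .
\end{equation}
The remaining condition $K_iX^0=X^i$ reads $W(B\varphi)=\varphi$. It follows from
(\ref{con}) and (\ref{U}). So the whole problem, on the axis as well as off it,
is solved by one linear transport equation.

It remains to see when (\ref{U}) is invertible. Put
\[
\Delta=B^2-s,\qquad \sigma=-X^2=\varphi^2\Delta .
\]
The Jacobian is
\[
\det\frac{\partial X}{\partial x}
=\varphi\,\frac{\partial(X^0,s\varphi^2)}{\partial(t,s)}
=-\varphi\,\frac{\partial(X^0,\sigma)}{\partial(t,s)} .
\]
Since $WX^0=\varphi$ and $W\sigma=0$, it is nonzero exactly when $\varphi\neq0$
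and $d\sigma\ne0$. This requires $W\ne0$, and it excludes $\Delta=d\Delta=0$.
Conversely, if $W\neq0$ we can solve the transport equation with arbitrary nonzero
data on a curve transverse to $W$. If $\Delta\ne0$, we choose the data so that
$d\sigma\ne0$. If $\Delta=0$, then $d\sigma=\varphi^2d\Delta$.

Finally, $W=0$ implies $B=-sC$ and $BC=-1$, so that $\Delta=0$ and $s\neq0$. On
the axis, $\Delta=0$ implies $B=0$ and $d\Delta=-ds\ne0$. We have proved the
following.

\begin{result}\label{R1}
A realization admits a map $U$ near an event if and only if the event lies
outside the set
\begin{equation}\label{Sig}
\Sigma=\{W=0\}\cup\{\Delta=0,\ d\Delta=0\}.
\end{equation}
This set is contained in $\{\Delta=0\}$ and never meets the axis. In particular,
a smooth $U$ exists near every fixed event.
\end{result}

The dimension matters here. In $2+1$ dimensions a boost may contain a term
proportional to $\epsilon_{ij}x_j\,x^\mu\partial_\mu$, and this is the term used
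in the counterexample of \cite{CG}.

The Fock-Lorentz realization, which in momentum space is that of Magueijo and
Smolin \cite{MS}, is
\begin{equation}\label{FLr}
A=1+\lambda t,\qquad B=t,\qquad C=\lambda .
\end{equation}
The usual solution $\varphi=(1+\lambda t)^{-1}$ is singular on a whole
hyperplane. But $\Sigma$ is only the sphere $t=-1/\lambda$, $r=1/|\lambda|$, and
at the other points of the hyperplane there are regular local solutions. The
realization of \cite{D} has the generators
\begin{equation}\label{Dr}
A=1+2\lambda t,\qquad B=t+\lambda(t^2-s),\qquad C=2\lambda .
\end{equation}
Here $\Delta=-x^2\tilde\Omega$ with $\tilde\Omega=1+2\lambda t-\lambda^2x^2$, and
one may take $\varphi=1/\tilde\Omega$. The set $\Sigma$ is again a sphere,
$t=-1/(2\lambda)$, $r=1/(2|\lambda|)$. It is the intersection of the light cones
of the two fixed events $t=0$ and $t=-1/\lambda$ on the axis.

\section{Minkowski space inside an arbitrary realization.}

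Let $G=SO_0(3,1)$ act smoothly and nontrivially on a connected orientable
four-manifold $M$, with a fixed event $o$. For instance, (\ref{Dr}) integrates to
such an action on compactified Minkowski space, and (\ref{FLr}) to one on the
double cover $S^4$ of projective space. We denote by $\mathfrak g_p$ the algebra
of generators vanishing at $p$. We call $p$ \emph{light-like} if $\mathfrak g_p$
contains the algebra $\mathfrak g_Y\simeq iso(2)$ of some null vector $Y$. We
shall spread the local map $U$ along the orbits, as is done for
$SL(n,\mathbb R)$ in \cite{CG,FM}, and show that it can stop only at light-like
points.

No assumption on rotations is needed now. By Bochner's theorem \cite{Bo}, a
compact group acts linearly in some chart around a fixed point. The
representation of $G$ on $T_oM$ is either trivial or the vector one. If it were
trivial, $SO(3)$ would act trivially on the connected manifold $M$, and so would
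the simple group $G$. Hence rotations are standard in a chart around $o$.
Result~\ref{R1} then gives an embedding $\psi=U^{-1}$ of a Euclidean ball
$|X|<r_0$ into $M$, with $\psi(0)=o$, which carries the linear generators into
the given ones.

Suppose that $X$ and $gX$ lie in the ball, and write $g$ as a boost between two
rotations. Rotations preserve the ball. Along a boost, $|X|^2$ is a convex
function of the rapidity. So the corresponding path from $X$ to $gX$ stays in the
ball, and $\psi(gX)=g\psi(X)$. Therefore $\Psi(gX)=g\psi(X)$ defines an
equivariant local diffeomorphism on the region $-r_0^2<X^2<r_0^2$, which contains
the whole light cone.

To continue $\Psi$, let $\mathbf e$ be one of the unit vectors
$\mathbf e_0,-\mathbf e_0,\mathbf e_3$, and let $F_{\mathbf e}$ be the set of
points with $\mathfrak g_p=\mathfrak g_{\mathbf e}$. Result~\ref{R1} applies near
every $p\in F_{\mathbf e}$. Indeed, as a representation of
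$\mathfrak g_{\mathbf e}$, the space $T_pM$ is the sum of the three-dimensional
vector representation, tangent to the orbit, and a trivial line. For
$\mathbf e=\pm\mathbf e_0$, Bochner's theorem gives a chart with standard
rotations and with $p$ on the axis. For $\mathbf e=\mathbf e_3$, it shows that
the zeros of $J_3$ near $p$ form a surface. Rotating this surface we get an
equivariant local diffeomorphism from a spherical shell into $M$. In the shell
$K_1=K_2=0$ at $p$, so $B=0$ and $\Delta=-s\neq0$.

Thus near $p$ the action looks like the linear one near a nonzero multiple of
$\mathbf e$. In particular, $F_{\mathbf e}$ is a one-dimensional submanifold
transverse to the orbits. The segment $\Psi(\tau\mathbf e)$, $0<\tau<r_0$, lies
in a component $\Gamma_{\mathbf e}$ of $F_{\mathbf e}$. As $\tau\to0$ it tends to
$o\notin F_{\mathbf e}$. So $\Gamma_{\mathbf e}$ is an open arc, and the segment
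runs to one of its ends. We extend $\tau\mapsto\Psi(\tau\mathbf e)$ from
$0<\tau<r_0/2$ to a diffeomorphism of $(0,\infty)$ onto $\Gamma_{\mathbf e}$, and
put $\Psi(g\tau\mathbf e)=g\Psi(\tau\mathbf e)$. This is well defined because the
stabilizer of $\mathbf e$ in $G$ is connected. We obtain an equivariant local
diffeomorphism $\Psi$ of the whole Minkowski space into $M$.

Let us check that $\Psi$ is injective. If $\Psi(X)=\Psi(Y)$, then
$\mathfrak g_X=\mathfrak g_Y$, so either $X=Y=0$ or $Y=\mu X$ with $\mu\neq0$. If
the vectors are null, one boost brings both into the ball, and $X=Y$. Otherwise
we may assume $X=\tau\mathbf e$. For $\mu>0$ we get $X=Y$ by construction. For
$\mu<0$, the curves $\Psi(\tau\mathbf e)$ and $\Psi(-\tau\mathbf e)$ parametrize
the same component of $F_{\mathbf e}$. They start from opposite ends, since their
initial segments are disjoint. Hence
$\Psi(\tau\mathbf e)=\Psi(-f(\tau)\mathbf e)$ with $f>0$ and $f'<0$. By
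equivariance $\Psi\circ\Phi=\Psi$, where $\Phi(\tau v)=-f(\tau)v$ for
$v\in G\mathbf e$. The Jacobian of $\Phi$ is $f'(f/\tau)^3<0$. This is
impossible, because the Jacobian of $\Psi$ has a constant sign when $M$ is
oriented.

Now let $p=\lim\Psi(X_n)$ be a boundary point of the image. We may assume that
$X_n/|X_n|\to Y$. The three-dimensional algebra $\mathfrak g_X$ depends
continuously on the direction of $X$, so $\mathfrak g_p\supset\mathfrak g_Y$.
Suppose that $p$ is not light-like. Then $Y$ is not null and $p$ is not fixed.
Since $so(3)$ and $so(2,1)$ are maximal subalgebras,
$\mathfrak g_p=\mathfrak g_Y$. Moving $p$ by an element of $G$, we may assume
that the limiting direction is one of the $\mathbf e$. There are $g_n\to1$ with
$g_nX_n=\tau_n\mathbf e$, and so $\Psi(\tau_n\mathbf e)\to p\in F_{\mathbf e}$. A
component is closed in $F_{\mathbf e}$, so $p\in\Gamma_{\mathbf e}$. Then $p$
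belongs to the open image of $\Psi$, a contradiction.

\begin{result}\label{R2}
For every smooth nontrivial action of $SO_0(3,1)$ with a fixed event on a
connected orientable four-manifold, there is an equivariant diffeomorphism of the
whole Minkowski space onto an open set whose boundary points are all light-like.
The action is globally equivalent to the linear one if and only if its light-like
points form exactly three orbits.
\end{result}

For the last assertion, note that the image already contains three light-like
orbits: $o$ and the two halves of its light cone. If there are no others, the
image has no boundary and is all of $M$. Thus an obstruction to a global $U$ is
always a further light-like orbit, and never a hyperboloid.

\section{Invariant spheres and the second scale.}

We return to (\ref{K}) and describe the realization by a flow and a function, a
device due to Asoh and Uchida \cite{Uch}. On the plane $x_1=x_2=0$, with
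$z=x_3\ne0$, we have
\begin{equation}\label{V}
K_3=V\equiv Az\,\partial_t+(B+Cz^2)\,\partial_z,\qquad K_1=uJ_2,\qquad
K_2=-uJ_1,
\end{equation}
where $u=B/z$. The constraint (\ref{con}) becomes
\begin{equation}\label{w}
Vu=1-u^2,\qquad\text{or}\qquad Vw=-2w,\quad w\equiv\frac{u-1}{u+1}.
\end{equation}
A zero of $W$ is an invariant two-sphere in space-time. At its poles $V=0$ and
$u=\pm1$. We choose the pole with $u=1$, that is $w=0$, and call the eigenvalues
$\nu_1,\nu_2$ of the linear part of $V$ there the \emph{exponents} of the sphere.

An equivalence preserves the plane, which is the zero set of $J_3$, and by
(\ref{V}) it preserves $V$ and $w$. Conversely, a local diffeomorphism of the
plane which preserves $V$ and $w$ extends by rotations to an equivalence near the
sphere. Every pair $(V,w)$ obeying (\ref{w}) defines a realization, with $B=zu$,
$A=V^t/z$ and $C=(V^z-B)/z^2$. So the classification of invariant spheres is that
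of the pairs $(V,w)$. In particular, no change of variables alters the exponents.

We call a sphere \emph{attracting} if both exponents have negative real part. By
the theorem of Sternberg and Chen \cite{St}, a smooth vector field near such a
zero is smoothly equivalent to its Poincar\'e-Dulac normal form. In the plane
this is
\begin{equation}\label{PD}
V=\nu_1y_1\partial_{y_1}+(\nu_2y_2+\chi\,y_1^{\,l})\,\partial_{y_2},
\qquad \chi\in\{0,1\}.
\end{equation}
Here $\chi=1$ is possible only if $\nu_2=l\nu_1$ with $l$ a positive integer, and
then the term cannot be removed. For nonreal exponents $y_2=\bar y_1$.

Let us solve $Vw=-2w$. Assign the weight $m\nu_1+n\nu_2$ to $y_1^my_2^n$. Each
weight space is finite-dimensional. The operator
$\chi y_1^{\,l}\partial_{y_2}$ preserves it and is nilpotent on it. Therefore the
Taylor series of $w$ is a polynomial of weight $-2$, independent of $y_2$ if
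$\chi=1$. The difference $\hat w$ between $w$ and this polynomial is a solution
which vanishes to all orders at the pole. It obeys
$\hat w(y)=e^{2\theta}\hat w(e^{\theta V}y)$, and the point $e^{\theta V}y$
approaches the pole exponentially as $\theta\to\infty$. Hence $\hat w=0$ and
\begin{equation}\label{wp}
w=\sum_{m\nu_1+n\nu_2=-2}c_{mn}\,y_1^my_2^n\qquad(n=0\ \text{ if }\ \chi=1).
\end{equation}
If $w\equiv0$, then $\Delta\equiv0$, and a whole neighbourhood of the sphere lies
in $\Sigma$. If $dw\neq0$ at the pole, (\ref{wp}) has a linear term, so one
exponent is $-2$. Calling the other one $\nu$ and using $w$ as a coordinate, we
get $V=-2w\partial_w+(\nu y+\chi w^l)\partial_y$, where $\chi=1$ requires
$\nu=-2l$.

\begin{result}\label{R3}
Near an attracting invariant sphere every realization is equivalent to one given
by (\ref{PD}) and a real polynomial (\ref{wp}), and all such data occur. If $U$
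exists at points arbitrarily close to the sphere, then $m\nu_1+n\nu_2=-2$ for
some integers $m,n\ge0$. If $dw\ne0$, the exponents are $(-2,\nu)$, and $\nu$
determines the realization near the sphere, except for $\nu=-2,-4,\dots$, where
there are exactly two classes.
\end{result}

For (\ref{FLr}) we have $w=(t-z)/(t+z)$, and $V=t(1+\lambda t)\partial_t$ on the
line $z=t$. So the exponents are $(-2,-1)$. For (\ref{Dr}) put
\[
y_1=\frac{t-z}{1+\lambda(t-z)},\qquad y_2=\frac{1+\lambda(t+z)}{t+z}.
\]
Then $Vy_{1,2}=-y_{1,2}$ and $w=y_1y_2$, so the exponents are $(-1,-1)$. The two
realizations are equivalent near the origin and inequivalent near their spheres.

In both of them some finite boosts send events to infinity. One might suspect
that this is why $U$ fails, but it is not. For any function $h(t,s)$ the fields
\begin{equation}\label{reg}
K_i=L_i+h\,x_i\,x^\mu\partial_\mu
\end{equation}
have $A=1+th$, $B=t$, $C=h$, and satisfy (\ref{con}). Take
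\begin{equation}\label{h}
h=-\frac{(1+\kappa)\,t\,\rho^{\,j-1}}{R^2(\kappa+\rho^{\,j})},\qquad
\rho=\frac{t^2+s}{2R^2},
\end{equation}
with $R>0$, $\kappa>0$ and an integer $j\geq1$. Since $|x_ih|\le1+\kappa$, the
fields grow at most linearly and are complete. By the theorem of Palais
\cite{Pal}, a finite-dimensional Lie algebra generated by complete vector fields
integrates to an action of the simply connected group. Here the centre of
$SL(2,\mathbb C)$ is generated by a rotation through $2\pi$ and acts trivially.
So we get a faithful analytic action of $G$ on all of $\mathbb R^4$. Its
generators tend to the linear ones as $R\to\infty$.

The equation $W=0$ gives $t^2=s$ and $th=-1$. On the cone $t^2=s$ we have
$th=-(1+\kappa)\rho^j/(\kappa+\rho^j)$ with $\rho=t^2/R^2$. So there are exactly
two invariant spheres, $r=R$, $t=\pm R$. As before $w=(t-z)/(t+z)$, and
$V=t(1+th)\partial_t$ on the line $z=t$. Both spheres have the exponents
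$(-2,\nu)$ with
\begin{equation}\label{nu}
\nu=t\,\frac{d(th)}{dt}\Big|_{t=\pm R}=-\frac{2j\kappa}{1+\kappa},
\end{equation}
which takes every negative value. The linear action has no compact orbit except
the origin, so no continuous injective map intertwines (\ref{reg}) with it.

\begin{result}\label{R4}
For every $\nu<0$ there is a realization (\ref{reg}), (\ref{h}) with the
invariant scale $R$ and the exponents $(-2,\nu)$, whose finite transformations
are analytic on all of $\mathbb R^4$. It admits no global map $U$, not even a
continuous one. Realizations with different $\nu$ are inequivalent.
\end{result}

\section{Deformations which preserve the light cones.}

Suppose that a realization preserves the light cones of some smooth Lorentzian
metric $g$, so that its generators are conformal Killing vectors of $g$. We
assume nothing else about $g$; the speed of light may depend on position and
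direction.

At a point off the axis, the rotations about $\vec x$ form a compact group and so
act isometrically on the tangent space. Hence the sphere through the point is
orthogonal to the $(t,r)$-plane, and its metric is a positive multiple of the
round one. After a rescaling,
\[
g=\gamma_{ab}\,dx^adx^b+d\Omega^2,
\]
where $\gamma$ is a Lorentzian metric on the $(t,r)$-plane and $d\Omega^2$ is the
metric of the unit sphere. With $Y=n_ix_i/r$, the boost along a unit vector
$\vec n$ is
\[
n_iK_i=YV+u\,\nabla_{S^2}Y,
\]
where $V$ and $u$ are those of (\ref{V}) with $z=r$. On the sphere
$\nabla\nabla Y=-Y\,d\Omega^2$. So the Lie derivative of $g$ has the angular part
$-2uY\,d\Omega^2$, the planar part $Y(\nabla_aV_b+\nabla_bV_a)$, and the mixed
part $(V_a+\partial_au)\,dY$. It is proportional to $g$ if and only if
\begin{equation}\label{Hess}
V_a=-\partial_au,\qquad \nabla_a\nabla_bu=u\,\gamma_{ab}.
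\end{equation}

Let $\mathcal K$ be the curvature of $\gamma$. The Ricci identity applied to
(\ref{Hess}) gives
\[
(\mathcal K+1)(\gamma_{ac}\partial_bu-\gamma_{bc}\partial_au)=0 .
\]
The gradient of $u$ cannot vanish on an open set, since there (\ref{Hess}) would
give $u=0$, while (\ref{w}) would give $u^2=1$. Hence $\mathcal K=-1$ everywhere.
So locally there are new coordinates $(t,r)$ in which
\begin{equation}\label{AdS}
\gamma=\frac{-dt^2+dr^2}{r^2},\qquad
g=\frac{-dt^2+dr^2+r^2d\Omega^2}{r^2}.
\end{equation}
In these coordinates the speed of light is constant and rotations are standard.

Such coordinates exist near a point of the axis as well. The Weyl tensor vanishes
there by continuity, so there is a conformally flat chart centred at the point.
By Liouville's theorem the rotations lie in the group
$CO(3,1)\ltimes\mathbb R^4$ of conformal transformations fixing the centre. A
compact subgroup of this group is conjugate into $O(3)\times O(1)$. So a
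conformal change of the chart makes the rotations standard.

It remains to solve (\ref{Hess}) for the metric (\ref{AdS}). On a connected
domain a solution is fixed by $u$ and $du$ at one point, so the solutions form a
space of dimension at most three. The functions $1/r$, $t/r$ and $(t^2-r^2)/r$
are solutions. Using $B=ru$ and $V_a=-\partial_au$, we find
\[
A=\beta+2\lambda t,\qquad B=\alpha+\beta t+\lambda(t^2-s),\qquad C=2\lambda .
\]
The constraint (\ref{con}) reduces to $\beta^2-4\alpha\lambda=1$. If
$\lambda\ne0$, the polynomial $\alpha+\beta t+\lambda t^2$ has a root at which
its derivative is $+1$. Moving the origin of time to this root we obtain
(\ref{Dr}). If $\lambda=0$, then $\beta=\pm1$, and a shift of time gives
$K_i=\pm L_i$.

\begin{result}\label{R5}
A realization which preserves the cones $dx^2=0$ is (\ref{Dr}) for some real
$\lambda$, up to a shift of time and the sign of the boosts. A realization which
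preserves the light cones of any smooth Lorentzian metric takes this form near
every event, in suitable coordinates. In the same coordinates the speed of light
is constant.
\end{result}

The first assertion could also be deduced from the classical fact that all
Lorentz subalgebras of the conformal algebra are conjugate. The second one shows
that the conformal group, which is the starting point of \cite{D}, is forced by
the mere existence of invariant light cones.

At an invariant sphere, (\ref{Hess}) gives $dw=0$ and the exponents $(-1,-1)$.
Hence the Fock-Lorentz realization and the realizations (\ref{h}) preserve no
smooth Lorentzian light cones near their spheres. On the other hand, for
(\ref{Dr}) one has $V(t+z)=(t+z)(1+\lambda(t+z))$, whose flow blows up at a
finite rapidity if $\lambda\neq0$. So a nonlinear realization on $\mathbb R^4$
can have a constant speed of light, or be free of singularities, but not both.

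\section{Homogeneous intervals and particle kinematics.}

By Result~\ref{R5} we may work with (\ref{Dr}) and an interval
$ds^2=dx^2/\Theta^2$ near the origin, normalized by $\Theta(0)=1$. To have a
conserved energy and momentum, we require that the Killing vectors span the
tangent space at the origin. Together with the Lorentz generators this gives ten
Killing vectors, so the curvature is constant. The vanishing of the traceless
Ricci tensor means $\partial_\mu\partial_\nu\Theta\propto\eta_{\mu\nu}$. With
rotation invariance this gives $\Theta=1+2\mu t+Nx^2$, where $\mu$ and $N$ are
constants.

The boosts (\ref{Dr}) act on the Minkowski metric by
$\mathcal L_{K_i}\eta=4\lambda x_i\eta$. So the interval is invariant if and only
if $W\Theta=2\lambda\Theta$. Since $Wt=1+2\lambda t$ and $Wx^2=2\lambda x^2$,
this fixes $\mu=\lambda$ and leaves $N$ free. In the variables (\ref{U}) with
$\varphi=1/\tilde\Omega$ one has $X^2=x^2/\tilde\Omega$ and
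$dX^2=dx^2/\tilde\Omega^2$. Writing $N=k/4-\lambda^2$, we obtain
\begin{equation}\label{ds}
ds^2=\frac{dx^2}{\big(1+2\lambda t+(k/4-\lambda^2)x^2\big)^2}
=\frac{dX^2}{(1+kX^2/4)^2},
\end{equation}
so that $k$ is the curvature.

The particle action and its constraint are
\[
S=\frac12\int d\tau\Big[\frac{\dot x^2}{e\,\Theta^2}-em^2\Big],\qquad
\Theta^2p^2+m^2=0 .
\]
Let $\pi_\mu=p_\nu\,\partial x^\nu/\partial X^\mu$ be the momenta conjugate to
$X^\mu$. The Noether charges of the ten Killing vectors are
\begin{equation}\label{P}
M_{\mu\nu}=X_\mu\pi_\nu-X_\nu\pi_\mu,\qquad
P_\mu=\Big(1-\frac k4X^2\Big)\pi_\mu+\frac k2X_\mu\,(X\pi),
\end{equation}
and $\{P_\mu,P_\nu\}=kM_{\mu\nu}$. The conserved $P_\mu$ transforms as an
ordinary vector under the deformed boosts. It is linear in $p_\mu$, so the
ordinary sum of the $P_\mu$ is covariant, and is conserved in any point collision
which conserves the sum of the $p_\mu$.

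The model of \cite{D} is the case $k=0$. There $P_\mu=\pi_\mu$, so the components
of the conserved momentum commute, contrary to what is stated in \cite{D}.
Moreover, the point transformation $x\to X$ removes $\lambda$ from the action
altogether.

The principle used in \cite{D} for rotations selects a different case when it is
applied to the whole Euclidean group. The translations $x_i\to x_i+a_i$ preserve
(\ref{ds}) only for $k=4\lambda^2$, that is for
\begin{equation}\label{dS}
ds^2=\frac{-dt^2+d\vec x^{\,2}}{(1+2\lambda t)^2}.
\end{equation}
This is de Sitter space in flat slicing, familiar from de Sitter versions of
special relativity \cite{dSR}. Its radius is $1/(2|\lambda|)$, the coordinate
radius of the invariant sphere. The canonical momentum $\vec p$ is now conserved.
The conserved energy $E=-(1+2\lambda t)p_0-2\lambda\,\vec x\cdot\vec p$ obeys
\[
(E+2\lambda\,\vec x\cdot\vec p)^2=m^2+(1+2\lambda t)^2\,\vec p^{\,2}.
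\]
An observer at fixed $\vec x$ measures the photon energy
$(1+2\lambda t)|\vec p|$, so $\lambda$ can be found from a frequency shift.

\begin{result}\label{R6}
The homogeneous intervals invariant under (\ref{Dr}) form the family (\ref{ds}).
Exactly one of them, (\ref{dS}), leaves both rotations and space translations
undeformed. For it, $|\lambda|$ is fixed by the curvature and cannot be removed
by a change of coordinates.
\end{result}

\section{Conclusion.}

We have described the deformations of the Lorentz transformations which preserve
rotations, using nothing but the commutation relations. The ansatz
$U^{-1}\Lambda U$ is valid exactly outside the set (\ref{Sig}), and in particular
near every fixed event. For a group action with a fixed event on an orientable
manifold, it extends to a full copy of Minkowski space with a light-like
boundary. It is not valid globally, even for the nonsingular analytic actions
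(\ref{h}). The invariant content of the second scale at an attracting sphere is
given by the normal forms (\ref{PD}), (\ref{wp}).

Invariance of light cones of any Lorentzian metric leaves, locally, only the
realization of \cite{D}. With its flat interval the parameter $\lambda$ is
removable. It becomes measurable, with constant speed of light and additive
momenta, when space translations are also required to be undeformed.

We have not classified spheres which are not attracting. Our results concern
point transformations, and say nothing about models in which the deformation lies
in the coproduct or in a momentum dependence of the transformations of $x^\mu$.

\end{document}
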